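\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The sharp condition for global regularity\\ of the boundary of an aggregation patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $N$ be the fundamental solution of the Laplacian in $\R^d$, $d\ge2$. The aggregation equation
\begin{equation}\label{agg}
\partial_\tau\rho+\operatorname{div}(\rho v)=0,\qquad v=-\nabla N*\rho,
\end{equation}
is the gradient flow counterpart of the vorticity equation of planar ideal fluids. Like that equation it has patch solutions, which at each time are a multiple of the characteristic function of a domain. Bertozzi, Laurent and L\'eger \cite{BLL} constructed them up to the time $\tau=1$, when the patch collapses to a set of measure zero. We ask how much regularity the initial boundary needs in order that no singularity appear before the collapse.

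For vortex patches the class $C^{1,\gamma}$, $0<\gamma<1$, is preserved for all time, by the theorems of Chemin \cite{Ch} and of Bertozzi and Constantin \cite{BC}. Bertozzi, Garnett, Laurent and Verdera \cite{BGLV} proved the same for aggregation patches in every dimension, with a bound that is doubly exponential in $\log\frac1{1-\tau}$. Cantero, Mateu, Orobitg and Verdera \cite{CMOV} extended the persistence of $C^{1,\gamma}$ to general odd homogeneous kernels. At the upper end of the H\"older scale the two equations differ. Kiselev and Luo \cite{KL} showed that vortex patches can lose $C^2$ regularity at once, while Cantero and Maga\~na \cite{CM} recently proved that simply connected planar aggregation patches remain $C^{1,1}$ or $C^2$. Below the H\"older scale the results we know of are local in time. Hmidi and Li \cite{HL} solved \eqref{agg} for a short time for planar patches bounded by a graph with Dini continuous slope and by its reflection. For vortex patches, Lee \cite{Lee} proved local well-posedness for certain moduli of continuity and raised the question of singularities in finite time.

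In this paper we determine, in every dimension, all the moduli of continuity $\omega$ for which aggregation patches remain $C^{1,\omega}$ until they collapse. The Dini condition is necessary and sufficient for short times, but it does not prevent a later singularity. The borderline for global regularity is near $\omega(r)=\exp(-\sqrt{\log(1/r)})$. We also remove one exponential from the bound of \cite{BGLV}.

The main new ingredient is a differential inequality for the truncated potential $\int_{D}|x-y|^{-d}\,dy$ along a trajectory. The usual logarithmic inequality bounds the strain at scale $r$ by $\log(1/r)$ at each instant. We show that along each trajectory its time average is only $O(\sqrt{\log(1/r)})$.

\subsection{The main result}

As in \cite{BLL,BGLV} we use the time $t=\log\frac1{1-\tau}$, so that the collapse takes place at $t=+\infty$. All domains are bounded. The patch $D_t$ issued from $D_0$ is determined by
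\begin{equation}\label{flow}
\partial_tX(\alpha,t)=v(X(\alpha,t),t),\quad X(\alpha,0)=\alpha,\quad v(\cdot,t)=-\nabla N*\chi_{D_t},\quad D_t=X(D_0,t).
\end{equation}

A \emph{modulus} is a continuous nondecreasing function $\omega$ on $[0,\infty)$, vanishing exactly at $0$, such that $\omega(r)/r$ is nonincreasing. For a $C^1$ domain $D$ with exterior unit normal $n$ we set
$$
q_\omega(D)=\sup\Bigl\{\frac{|n(x)-n(y)|}{\omega(|x-y|)}:\ x,y\in\partial D,\ x\ne y\Bigr\},
$$
and we write $q_\gamma$ when $\omega(r)=r^\gamma$. The domain is of class $C^{1,\omega}$ if $q_\omega(D)<\infty$. Equivalently, it is locally the region below a graph whose gradient has modulus of continuity $C\omega$. Put
$$
\Omega(r)=\int_0^r\omega(s)\,\frac{ds}s .
$$
We call $\omega$ a \emph{Dini modulus} if $\Omega$ is finite.

\begin{theorem}\label{main}
Let $d\ge2$ and let $\omega$ be a modulus. The following are equivalent.
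\begin{enumerate}
\item[(i)] $\omega$ is a Dini modulus and
\begin{equation}\label{crit}
\int_0^{1/2}\Bigl(\frac{\log\Omega(r)}{\log r}\Bigr)^2\,\frac{dr}r=\infty .
\end{equation}
\item[(ii)] For every $C^{1,\omega}$ domain $D_0$, the domain $D_t$ is $C^{1,\omega}$ for all $t\in\R$.
\item[(iii)] For every convex $C^{1,\omega}$ domain $D_0$, the domain $D_t$ is Lipschitz for all $t>0$.
\end{enumerate}
\end{theorem}

The next theorem describes what happens when (i) fails. It contains the implication (iii)$\Rightarrow$(i).

\begin{theorem}\label{sing}
There is $T_0=T_0(d)>0$ such that the following holds for every modulus $\omega$.
\begin{enumerate}
\item[(a)] If $\omega$ is Dini and $D_0$ is $C^{1,\omega}$, then $D_t$ is $C^{1,\omega}$ for $t$ near $0$.
\item[(b)] If $\omega$ is Dini and \eqref{crit} fails, then for each $T\in(0,T_0)$ there is a convex $C^{1,\omega}$ domain $D_0$ such that $D_t$ is not Lipschitz for any $t\in(T,T_0]$.
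\item[(c)] If $\omega$ is not Dini, the conclusion of (b) holds with $T=0$.
\end{enumerate}
\end{theorem}

For instance, if $\omega(r)=\exp(-(\log\frac1r)^a)$ near $0$, with $0<a\le1$, then regularity is global exactly when $a\ge1/2$. If $\omega(r)=(\log\frac1r)^{-a}$, a singularity can form in finite time for every $a>0$, and instantly exactly when $a\le1$. In particular neither $C^1$ nor Lipschitz regularity is preserved.

Our last result concerns smoother patches.

\begin{theorem}\label{growth}
Let $0<\gamma\le1$ and let $D_0$ be a $C^{1,\gamma}$ domain. Then for all $t\in\R$
$$
q_\gamma(D_t)\le C_0\,e^{C|t|}\quad(d=2),\qquad q_\gamma(D_t)\le C_0\,e^{Ct^2}\quad(d\ge3),
$$
where $C$ depends only on $d$ and $\gamma$, and $C_0$ depends also on $D_0$. If $D_0$ is of class $C^2$, so is $D_t$ for all $t\in\R$.
\end{theorem}

In the plane, therefore, the curvature grows at most like a power of $1/(1-\tau)$ at the collapse. Only the exponent can be improved, since a disc shrinks with radius proportional to $e^{-t/2}$. We do not know whether $t^2$ can be replaced by $|t|$ when $d\ge3$. The persistence of $C^{1,1}$ and $C^2$ extends the theorem of \cite{CM} to all dimensions.

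\subsection{Outline of the paper}

Section \ref{s2} recalls the two existence results that we use. Section \ref{s3} contains the inequality for the strain along trajectories. In the plane its error term has a favourable sign, which accounts for the better bound in Theorem \ref{growth}. In Section \ref{s4} we show that, apart from the action of the strain, the motion of the normal is quadratic in its oscillation. The two facts are combined in Section \ref{s5} in a weighted maximum principle. This gives (i)$\Rightarrow$(ii) and Theorem \ref{sing}(a); the implication (ii)$\Rightarrow$(iii) is trivial. Theorem \ref{growth} is proved in Section \ref{s6}.

The singular solutions are convex bodies of revolution at time $0$. In Section \ref{s7} we show that each scale near the tip steepens all the smaller ones. In Section \ref{s8} we choose the profile so that this cascade runs through all scales in a short time.

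\section{The Yudovich flow}\label{s2}

We use the following results.

\medskip\noindent
(F1) \cite{BLL}. For every domain $D_0$, problem \eqref{flow} has a unique solution, defined for $t\in\R$. Each $X(\cdot,t)$ is a homeomorphism of $\R^d$, and for Borel functions $\phi\ge0$
\begin{equation}\label{push}
\int_{D_t}\phi(y)\,dy=e^{-t}\int_{D_0}\phi(X(\alpha,t))\,d\alpha .
\end{equation}

\noindent
(F2) \cite[Theorems 1.2 and 2.1, and Section 7]{BGLV}. If $D_0$ is $C^{1,\gamma}$, $0<\gamma<1$, then so is each $D_t$. The maps $X(\cdot,t):\partial D_0\to\partial D_t$ are diffeomorphisms and form a $C^1$ curve in $C^{1,\gamma}(\partial D_0,\R^d)$, and $\nabla v$ is bounded on bounded time intervals.
\medskip

Unless we say otherwise, $C$ and $c$ are positive constants depending only on $d$. Since $|v|\le C|D_t|^{1/d}$, we have $\diam D_t\le Ce^{|t|}\diam D_0$. Problem \eqref{flow} is invariant under dilations of space, and a dilation by $a\le1$ changes $q_\omega$ at most by the factor $1/a$. When working on an interval $[-T,T]$ we may thus assume
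\begin{equation}\label{norm}
\diam D_t\le1,\qquad |t|\le T .
\end{equation}

Let $\sigma$ be the area of the unit sphere, so that $\nabla N(z)=z/(\sigma|z|^d)$, and write $v_F=-\nabla N*\chi_F$. The \emph{strain} of $D$ at the point $x$ and scale $r$ is the symmetric trace free matrix
$$
S(x,r)=\int_{D\setminus B(x,r)}K(x-y)\,dy,\qquad K(z)=-\nabla^2N(z)=\frac{d\,z\otimes z-|z|^2I}{\sigma|z|^{d+2}} .
$$
Matrices carry the Hilbert--Schmidt norm and product, the latter denoted by a colon. Clearly $|S(x,r)-S(x,s)|\le C|\log(r/s)|$. From $|\nabla K(z)|\le C|z|^{-d-1}$ we get
\begin{equation}\label{far}
\Bigl|\nabla v_F(y)-\int_FK(x-z)\,dz\Bigr|\le C\quad\text{if } |y-x|\le r \text{ and } F\cap B(x,2r)=\emptyset .
\end{equation}
The field of $D\cap B(x,2r)$ is bounded by $Cr$. Hence
\begin{equation}\label{exp}
|v_D(x+z)-v_D(x)-S(x,|z|)z|\le C|z| .
\end{equation}
Expansions of this kind are familiar from the Euler equation \cite{KS,EJe}. In particular $v$ is log-Lipschitz, and the distance $r(t)$ between two trajectories $x(t)$ and $y(t)$ satisfies
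\begin{equation}\label{dist}
|\dot r|\le C\,(1+|S(x,r)|)\,r .
\end{equation}

\begin{lemma}\label{stab}
Let the domains $D_0^k$ and $D_0$ lie in a fixed ball, and let $|D_0^k\triangle D_0|\to0$. Then the flows $X^k$ and their inverses converge to $X$ and its inverse, uniformly on $\R^d\times[-T,T]$.
\end{lemma}

\begin{proof}
Here constants may depend on $T$ and on the ball. Let $\delta(t)=\|X^k(\cdot,t)-X(\cdot,t)\|_\infty$. By \eqref{push},
$$
|v^k-v|(x,t)\le C|D_0^k\triangle D_0|^{1/d}+C\int_{D_0^k\cap D_0}|\nabla N(x-X^k(\alpha,t))-\nabla N(x-X(\alpha,t))|\,d\alpha .
$$
Where $|x-X(\alpha,t)|\le2\delta$ we integrate the two terms separately and get $C\delta$. Elsewhere the integrand is at most $C\delta|x-X(\alpha,t)|^{-d}$. So the integral is at most $C\delta\log(e+1/\delta)$. Since $v$ is log-Lipschitz, Osgood's lemma gives $\delta\to0$ uniformly. Then $v^k\to v$ uniformly, and Osgood's lemma applies to the inverse flows too.
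\end{proof}

\section{The logarithmic inequality along trajectories}\label{s3}

Define
$$
E(x,r)=\int_D\frac{dy}{\max(|x-y|,r)^d}.
$$
This is a truncation of the potential behind the exponential transform studied by Gustafsson and Putinar \cite{GP}. Direct computation gives
\begin{equation}\label{Elip}
|\partial_rE|\le\frac\sigma r,\qquad|\nabla_xE|\le\frac{d\sigma}r,\qquad 0\le E\le C\Bigl(1+\log^+\frac{|D|^{1/d}}r\Bigr).
\end{equation}
From now on
$$
\kappa=0\quad\text{if } d=2,\qquad \kappa=1\quad\text{if } d\ge3 .
$$

\begin{theorem}\label{ent}
Let $D_0$ be any domain, $x(t)$ a trajectory and $r(t)$ a positive $C^1$ function. Evaluate $E$ and $S$ for the domain $D_t$ at $(x(t),r(t))$. Then
$$
\frac{dE}{dt}\le-\frac\sigma2|S|^2+C+C\kappa E+\sigma\frac{|\dot r|}r .
$$
\end{theorem}

The planar case needs a lemma. Its proof begins with a symmetrization in the spirit of Melnikov's identity for the Cauchy kernel \cite{Me}.

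\begin{lemma}\label{plane}
If $F\subset\R^2$ is a bounded Borel set at positive distance from $0$, then
\begin{equation}\label{planeineq}
-2\int_F\frac{y\cdot(v_F(y)-v_F(0))}{|y|^4}\,dy+\pi\Bigl|\int_FK\Bigr|^2\le\int_F\frac{dy}{|y|^2}.
\end{equation}
\end{lemma}

\begin{proof}
In complex notation the two terms on the left are
$$
\frac1\pi\operatorname{Re}\iint_{F\times F}\frac{dy\,dz}{\bar y^2z(y-z)}\qquad\text{and}\qquad\frac1{2\pi}\iint_{F\times F}\frac{dy\,dz}{y^2\bar z^2},
$$
where $dy$ and $dz$ denote area measure. If $\vartheta\in[0,\pi]$ is the angle between $y$ and $z$, then
$$
\operatorname{Re}\Bigl(\frac1{\bar y^2z(y-z)}+\frac1{\bar z^2y(z-y)}+\frac1{y^2\bar z^2}\Bigr)=\frac{4\cos\vartheta\sin^2\vartheta}{|y|\,|z|\,|y-z|^2}.
$$
Indeed, by rotation and dilation we may take $y=1$, and then the sum in parentheses is $(\bar z^2-z^2)/(z\bar z^2(1-z))$. The left side of \eqref{planeineq} is $1/(2\pi)$ times the integral of this kernel over $F\times F$.

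We now integrate first along the line through $y$ and $z$. Write $y=e^{i\alpha}(p+is_1)$ and $z=e^{i\alpha}(p+is_2)$, with $p>0$ and $0\le\alpha<2\pi$. Then $dy\,dz=|s_1-s_2|\,ds_1\,ds_2\,dp\,d\alpha$, which is the classical formula for pairs of points in integral geometry. Put $s_j=p\cot\phi_j$ with $0<\phi_j<\pi$. We have $|ds_1|=|y|^2d\phi_1/p$, $|ds_2|=|z|^2d\phi_2/p$, $\vartheta=|\phi_1-\phi_2|$ and $|y||z|\sin\vartheta=p|y-z|$. The left side of \eqref{planeineq} becomes the absolutely convergent integral
\begin{equation}\label{lines}
\frac1\pi\iint\frac{dp\,d\alpha}p\int_0^\pi\!\!\int_0^\pi\sin(2|\phi_1-\phi_2|)\,\chi(\phi_1)\chi(\phi_2)\,d\phi_1d\phi_2,
\end{equation}
where $\chi(\phi)=\chi_F(pe^{i\alpha}(1+i\cot\phi))$. For each $\phi$, polar coordinates give $\iint\chi(\phi)\,dp\,d\alpha/p=\int_F|y|^{-2}dy$. Moreover the integral of $\sin(2|\phi_1-\phi_2|)$ over $(0,\pi)^2$ is $\pi$. We insert in \eqref{lines} the identity
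$$
2\chi(\phi_1)\chi(\phi_2)=\chi(\phi_1)+\chi(\phi_2)-|\chi(\phi_1)-\chi(\phi_2)| .
$$
The first two terms produce the right side of \eqref{planeineq}. It remains to prove, for any measurable $\chi:(0,\pi)\to\{0,1\}$, that
\begin{equation}\label{oned}
\int_0^\pi m(u)\sin2u\,du\ge0,\qquad m(u)=\int_0^{\pi-u}|\chi(\phi+u)-\chi(\phi)|\,d\phi .
\end{equation}
Extend $\chi$ to $\R$ by $\chi(\phi+\pi)=1-\chi(\phi)$, and let $\tilde m(u)=\int_0^\pi|\chi(\phi+u)-\chi(\phi)|\,d\phi$. The integrand is $\pi$-periodic, so $\tilde m$ is subadditive. For $0\le u\le\pi$ we have $\tilde m(u)-u=m(u)-m(\pi-u)$. In particular $\tilde m(\pi/2)=\pi/2$. The integral in \eqref{oned} therefore equals
$$
\int_0^{\pi/2}(\tilde m(u)-u)\sin2u\,du=\frac12\int_0^{\pi/2}\bigl(\tilde m(u)+\tilde m(\tfrac\pi2-u)-\tilde m(\tfrac\pi2)\bigr)\sin2u\,du\ge0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ent}]
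Use \eqref{push} to write $E$ as an integral over $D_0$. The integrand is locally Lipschitz in $t$, uniformly in $\alpha$, and at a given time it is differentiable for almost every $\alpha$. Place the origin at the current position of $x(t)$, and set $F=D_t\setminus B(0,r)$. Then
\begin{equation}\label{dE}
\frac{dE}{dt}=-E-d\int_F\frac{y\cdot(v(y)-v(0))}{|y|^{d+2}}\,dy+\dot r\,\partial_rE .
\end{equation}
By \eqref{exp} we may replace $v(y)-v(0)$ by $S(0,|y|)y$, with an error $O(E)$. Since $S$ is trace free, the middle term then becomes
$$
-\sigma\int_FK(y):S(0,|y|)\,dy=\sigma\int_r^\infty\partial_sS(0,s):S(0,s)\,ds=-\frac\sigma2|S(0,r)|^2 .
$$
This settles the case $d\ge3$. If $d=2$ we instead replace $v$ by $v_F$ in \eqref{dE}. The error is $O(1)$, because $|v-v_F|\le Cr$. Since $E\ge\int_F|y|^{-2}dy$ and $\sigma=2\pi$, Lemma \ref{plane} finishes the proof.
\end{proof}

\begin{corollary}\label{cor}
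Assume \eqref{norm}. Let $x(t)$ and $y(t)$ be distinct trajectories and $r=|x-y|$. Let $\eps\ge0$ and $L\ge1$ satisfy $r+\eps\ge e^{-L}$ on $[-T,T]$. Evaluate $E$ and $S$ at $(x,r+\eps)$. Then on $[-T,T]$
\begin{equation}\label{key}
0\le E\le CL,\qquad\frac{dE}{dt}\le-\frac\sigma4|S|^2+CL^\kappa,
\end{equation}
and consequently
\begin{equation}\label{L2}
\int_{-T}^T|S|^2\,dt\le C(L+TL^\kappa).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{dist}, $|\dot r|\le Cr\bigl(1+|S|+\log\frac{r+\eps}r\bigr)\le C(r+\eps)(1+|S|)$. Apply Theorem \ref{ent} with the radius $r+\eps$, and absorb the term linear in $|S|$.
\end{proof}

Take $\eps=0$, and let $L$ be $1+\log^+(1/r(0))$ plus the oscillation of $\log r$ on $[-T,T]$. Then \eqref{dist} and \eqref{L2} bound that oscillation by $C_T\sqrt L$, and hence by $C_T(1+\log^+(1/r(0)))^{1/2}$. So the flow of an arbitrary patch is, at all times, locally H\"older continuous of every order less than $1$. The log-Lipschitz bound alone gives an exponent that decays exponentially in time.

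\section{Two lemmas on the normal vector}\label{s4}

Let $D$ be a $C^1$ domain and $x\in\partial D$. Denote by $P_x$ the orthogonal projection onto $n(x)^\perp$, and set
$$
H_x=\{z:(z-x)\cdot n(x)<0\},\qquad\beta_x(s)=\sup\{|n(z)-n(x)|:z\in\partial D,\ |z-x|\le s\}.
$$
The first lemma is a form of the geometric lemma of \cite{BC,BGLV}.

\begin{lemma}\label{geo}
If $z\in\partial D\cup(D\triangle H_x)$, then $|(z-x)\cdot n(x)|\le|z-x|\,\beta_x(|z-x|)$.
\end{lemma}

\begin{proof}
Suppose that $(z-x)\cdot n(x)>|z-x|\beta_x(|z-x|)$. Then $(z-x)\cdot n(p)>0$ at every point $p\in\partial D$ of the segment $[x,z]$. So the segment leaves $\overline D$ at $x$. It cannot come back, because at the first return $(z-x)\cdot n(p)\le0$. Hence $z\notin\overline D\cup H_x$. In the same way $(z-x)\cdot n(x)<-|z-x|\beta_x(|z-x|)$ implies $z\in D\cap H_x$.
\end{proof}

Fix $0\le\psi\in C_c^\infty(1/2,1)$ with $\int\psi(u)\,du/u=1$. Let $K_s(z)=\psi(|z|/s)K(z)$ and $\Theta_s=K_s*\chi_D$. On $\R^d$ we have
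\begin{equation}\label{th0}
|\Theta_s|\le C\min(1,|D|s^{-d}),\qquad|\nabla\Theta_s|\le\frac Cs,\qquad\Bigl|S(\cdot,r)-\int_r^\infty\Theta_s\,\frac{ds}s\Bigr|\le C .
\end{equation}
For $x\in\partial D$ we have in addition
\begin{equation}\label{th1}
|\Theta_s(x)|\le C\beta_x(s),\qquad|P_x\Theta_s(x)n(x)|\le C\beta_x(s)^2 .
\end{equation}
Indeed, $K$ has mean zero on half-spheres, so we may replace $\chi_D$ by $\chi_D-\chi_{H_x}$. By Lemma \ref{geo} this function is supported, within $B(x,s)$, in a slab of width $2s\beta_x(s)$. The second inequality uses also that $|P_xK(z)n(x)|\le C|z\cdot n(x)|\,|z|^{-d-1}$.

For a $C^{1,\gamma}$ domain and $0<R\le\infty$ define
$$
w_R(x)=\int_0^RP_x\Theta_s(x)n(x)\,\frac{ds}s,\qquad x\in\partial D .
$$
The second lemma expresses a cancellation which vortex patches do not have. In the plane it can be seen in the slope equation of \cite{HL} and in the curvature equation of \cite{CM}.

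\begin{lemma}\label{normal}
Let $D_0$ be a $C^{1,\gamma}$ domain. Along a boundary trajectory, $\frac d{dt}n=-w_\infty$. Moreover, if $x,y\in\partial D_t$, $0<r=|x-y|\le R$ and $\beta=\max(\beta_x,\beta_y)$, then
\begin{equation}\label{w}
|w_R(x)-w_R(y)|\le C\Bigl|\int_r^R\Theta_s(x)\frac{ds}s\Bigr|\,|n(x)-n(y)|+C\int_0^{2R}\beta(s)^2\min\Bigl(1,\frac rs\Bigr)\frac{ds}s .
\end{equation}
\end{lemma}

\begin{proof}
Write $D=D_t$ and $\varphi(u)=\int_0^u\psi(a)\,da/a$. The smooth fields $v^\eps=-(\varphi(|\cdot|/\eps)\nabla N)*\chi_D$ converge uniformly to $v$, and
$$
\nabla v^\eps=\int_\eps^\infty\Theta_s\frac{ds}s-\Bigl(\psi(|z|/\eps)\frac{z\otimes z}{\sigma|z|^{d+2}}\Bigr)*\chi_D .
$$
By \eqref{th1} and Lemma \ref{geo}, this converges uniformly on $\partial D$ to the symmetric matrix $\Sigma=\int_0^\infty\Theta_s\,ds/s-I/(2d)$. So by (F2) a tangent vector $e$ carried by the flow satisfies $\dot e=\Sigma e$. Differentiating $n\cdot e=0$ and $|n|=1$ we get $\dot n=-P_x\Sigma n=-w_\infty$.

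Now let $U=\int_r^R\Theta_s(x)\,ds/s$. The difference $w_R(x)-w_R(y)$ equals
$$
\bigl(w_r(x)-w_r(y)\bigr)+\bigl(P_xUn(x)-P_yUn(y)\bigr)+\int_r^RP_y\bigl(\Theta_s(x)-\Theta_s(y)\bigr)n(y)\,\frac{ds}s .
$$
The first term is controlled by \eqref{th1}, and the second is at most $C|U||n(x)-n(y)|$. For the third take $y=0$, $n(y)=e_d$, $j<d$ and $s\ge r$. The $(j,d)$ entry of $K_s(z)$ has the form $z_dk(z)$, where $k$ is odd in $z_j$, $|k|\le Cs^{-d-1}$ and $|\nabla k|\le Cs^{-d-2}$. By oddness its convolution with $\chi_{H_y}$ vanishes identically. Hence
$$
\bigl(\Theta_s(x)-\Theta_s(y)\bigr)_{jd}=\int_{|z|\le2s}\bigl((z_d-x_d)k(z-x)-z_dk(z)\bigr)(\chi_D-\chi_{H_y})(z)\,dz .
$$
By Lemma \ref{geo}, $|x_d|\le r\beta(r)$, and $|z_d|\le2s\beta(2s)$ wherever the integrand is not zero. So the integrand is at most $Cr\beta(2s)s^{-d-1}$ and is supported in a set of measure at most $Cs^d\beta(2s)$. The entry is at most $C\beta(2s)^2r/s$, and \eqref{w} follows.
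\end{proof}

\section{Global existence}\label{s5}

We first prove a priori estimates for a $C^\infty$ domain $D_0$ satisfying \eqref{norm}. All times lie in $[-T,T]$. By (F2), the domains $D_t$ are uniformly $C^{1,\gamma}$ for each $\gamma<1$.

As in the method of moduli of continuity of \cite{KNV}, we look at a worst pair of points. Let $\mu$ be a modulus which is bounded below on $[0,1]$ by a positive multiple of $r^\theta$, for some $\theta<1$. Let $W(x,r,t)$ be a positive bounded continuous weight. For boundary trajectories $x$ and $y$ set
\begin{equation}\label{Q}
r=|x-y|,\qquad a=|n(x)-n(y)|,\qquad Q=\frac{W(x,r,t)\,a}{\mu(r)},\qquad A(t)=\sup_{x\ne y}Q .
\end{equation}
Since $Q\to0$ uniformly as $r\to0$, the supremum is attained and $A$ is continuous. The upper left Dini derivative of $\log A$ at a given time is at most that of $\log Q$ for a pair which is maximal at that time. To bound the growth of $A$ it is thus enough to bound $\frac d{dt}\log Q$, in this sense, at maximal pairs. The same holds with time reversed. Since $\log\mu$ is $1$-Lipschitz in $\log r$, Lemma \ref{normal}, \eqref{dist} and \eqref{th0} give
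\begin{equation}\label{dQ}
\Bigl|\frac d{dt}\log\frac a{\mu(r)}\Bigr|\le C\Bigl(1+|S(x,r)|+\frac{\mathcal I}a\Bigr),\qquad\mathcal I=\int_0^\infty\beta(s)^2\min\Bigl(1,\frac rs\Bigr)\frac{ds}s .
\end{equation}

\begin{lemma}\label{lin}
Suppose that $\int_0^1\beta_x(s)\,ds/s\le\mathcal B$ for all $x\in\partial D_t$ and all $t$ in an interval containing $0$. Then on that interval, for every modulus $\omega$,
$$
q_\omega(D_t)\le q_\omega(D_0)\,e^{C(1+\mathcal B)|t|}.
$$
\end{lemma}

\begin{proof}
Take $W=1$ and $\mu(r)=\omega(r)+\eps\sqrt r$. By \eqref{th0} and \eqref{th1}, $|S(x,r)|\le C(1+\mathcal B)$. At a maximal pair $\beta(s)\le A\mu(s)\le a\max(1,s/r)$, and always $\beta\le2$. Hence
$$
\mathcal I\le2a\mathcal B+r\int_0^\infty\min(2,as/r)^2\,\frac{ds}{s^2}=2a\mathcal B+4a .
$$
Apply \eqref{dQ} and let $\eps\to0$.
\end{proof}

The bound \eqref{L2} holds on each trajectory, but gives no control of the supremum of the strain over all points. As the maximal pair changes with time, we cannot simply insert it in \eqref{dQ}. Instead we put $E$ into the weight.

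\begin{theorem}\label{step}
Let $0<\theta<1$, and let $\varpi$ be a modulus with $\varpi(r)/r^\theta$ nonincreasing. Let $J\ge1$ and $0<\delta\le1$ satisfy $\int_0^\delta\varpi(s)\,ds/s\le e^{-4J}$. Set
$$
\mu(r)=\varpi(r)+(r/\delta)^\theta,\qquad L=J+\log(1/\delta).
$$
If $q_\mu(D_{t_0})\le e^J$, then $q_\mu(D_t)\le e^{2J}$ whenever
$$
|t-t_0|\le c\min\bigl(J^2/L,\ JL^{-\kappa/2}\bigr).
$$
Here $c>0$ depends only on $d$ and $\theta$.
\end{theorem}

\begin{proof}
Constants may depend on $\theta$. Let $\eps=\delta e^{-2J/\theta}$. Then $\log(1/\eps)\le CL$, so \eqref{key} holds, and $0\le E(x,r+\eps)\le C_1L$ for all $x$ and $r$. Put $\eta=\frac12\min(\theta,1-\theta)$ and
$$
\lambda=c_1\min(J/L,\ L^{-\kappa/2}),
$$
with $c_1\le1$ so small that $\lambda C_1L\le J/2$ and $\lambda\sigma\le\eta$. For $t\ge t_0$ we use in \eqref{Q} the weight
$$
W(x,r)=\exp\bigl(\lambda E(x,r+\eps)\bigr).
$$
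For $t\le t_0$ we use $\exp(\lambda C_1L-\lambda E(x,r+\eps))$ and differentiate with respect to $-t$; the argument is then identical. By \eqref{Elip}, both weights satisfy
\begin{equation}\label{W}
1\le W\le e^{J/2},\qquad\frac{W(x,r)}{W(p,s)}\le C\max\Bigl(\frac rs,\frac sr\Bigr)^\eta\quad\text{if }|p-x|\le r .
\end{equation}
Thus $q_\mu(D_t)\le A(t)$ and $A(t_0)\le e^{3J/2}$. We will show that
\begin{equation}\label{goal}
\frac d{dt}\log Q\le\frac C\lambda
\end{equation}
at a maximal pair, whenever $e^{3J/2}\le A\le e^{2J}$. Then $A$ needs a time at least $cJ\lambda$ to cross this range, which is the assertion.

We first check that $\mathcal I\le Ca$. Note that $a=A\mu(r)/W(x,r)\ge\mu(r)$. If $p\in\{x,y\}$, $z\in\partial D_t$ and $s=|z-p|$, then by \eqref{W}
$$
|n(z)-n(p)|\le\frac{A\mu(s)}{W(p,s)}\le e^{2J}\varpi(s)+\Bigl(\frac sr\Bigr)^\theta\frac{A\mu(r)}{W(p,s)}\le u_1(s)+u_2(s),
$$
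where
$$
u_1(s)=e^{2J}\varpi(s),\qquad u_2(s)=Ca\max\bigl((s/r)^{\theta-\eta},(s/r)^{\theta+\eta}\bigr).
$$
Both functions are nondecreasing. So $\beta\le\min(2,u_1+u_2)$, and $\beta^2\le2\min(2,u_1)^2+4u_2$. The contribution of $u_2$ to $\mathcal I$ is at most $Ca$, since $0<\theta-\eta<\theta+\eta<1$. For $u_1$ we use $\varpi(s)\min(1,r/s)\le\varpi(r)$ when $s\le\delta$, and obtain
$$
\int_0^\infty\min(2,u_1)^2\min\Bigl(1,\frac rs\Bigr)\frac{ds}s\le e^{4J}\varpi(r)\int_0^\delta\varpi(s)\frac{ds}s+4\int_\delta^\infty\Bigl(\frac rs\Bigr)^\theta\frac{ds}s\le C\mu(r)\le Ca .
$$

Next, $\int_0^\eps\beta_x(s)\,ds/s\le e^{2J}\int_0^\eps\mu(s)\,ds/s\le1+1/\theta$. By \eqref{th0} and \eqref{th1}, it follows that $|S(x,r)|\le|S|+C$, where $S=S(x,r+\eps)$. Now \eqref{dQ} and \eqref{key} yield
$$
\frac d{dt}\log Q\le C(1+|S|)-\frac{\lambda\sigma}4|S|^2+C\lambda L^\kappa\le\frac C\lambda,
$$
because $\lambda\le1$ and $\lambda^2L^\kappa\le1$. This is \eqref{goal}.
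\end{proof}

The a priori estimates pass to rough domains by approximation. A $C^{1,\omega}$ domain $D_0$ has a defining function $\Phi$ of class $C^{1,\omega}$, equal to $1$ near infinity. Let $\Phi_k$ be its mollifications and $D_0^k=\{\Phi_k<0\}$. For large $k$ these are $C^\infty$ domains, $q_\omega(D_0^k)$ is bounded, and Lemma \ref{stab} applies. We may assume that all of them satisfy \eqref{norm}.

\begin{lemma}\label{limit}
If $q_\omega(D_t^k)\le q$ for all large $k$, then $D_t$ is a $C^{1,\omega}$ domain and $q_\omega(D_t)\le q$.
\end{lemma}

\begin{proof}
The inverse flows converge uniformly. So each point of $D_t$ lies in $D_t^k$ for large $k$, and each exterior point of $D_t$ is exterior to $D_t^k$ for large $k$. Since $X(\cdot,t)$ is a homeomorphism, every $x\in\partial D_t$ is a limit of points of both kinds. Hence there are $x_k\in\partial D_t^k$ with $x_k\to x$.

Choose $r_0$ with $q\,\omega(2r_0)\le1/4$. Consider the cylinder centred at $x_k$, with axis along the normal at $x_k$, and with radius and half-height $r_0$. By Lemma \ref{geo} its bottom lies in $D_t^k$ and its top outside. Lines parallel to the axis can cross $\partial D_t^k$ in the cylinder only outwards. So there $D_t^k$ is the region below a graph, whose gradient has modulus of continuity $Cq\omega$. Along a subsequence the axes converge and the graphs converge in $C^1$. Inside the limit cylinder, the open set $D_t$ lies below the limit graph, its exterior lies above, and $\partial D_t$ lies on the graph. These three sets fill the cylinder, so the inclusions are equalities. Thus $D_t$ is $C^1$, the normals at $x_k$ converge to $n(x)$, and $q_\omega(D_t)\le q$.
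\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}, part (a)]
Let $\mu(r)=\omega(r)+\sqrt r$, and let $q$ be a bound for $q_\omega(D_0^k)$. The function $q_\mu(D_t^k)$ is continuous in $t$ and is at most $q$ at $t=0$. As long as it stays below $2q$, Lemma \ref{lin} applies with $\mathcal B=2q(\Omega(1)+2)$. Applied to $\mu$, the lemma shows that this is so for $|t|\le c/(1+\mathcal B)$. Applied to $\omega$, it bounds $q_\omega(D_t^k)$ on that interval. Lemma \ref{limit} concludes the proof.
\end{proof}

For a Dini modulus and large $J$ define $\Lambda(J)$ by
$$
\Omega(e^{-\Lambda(J)})=e^{-J}.
$$
Then $\Lambda$ is increasing, and $\Lambda(J)\ge J+\log\omega(1)$ because $\Omega(r)\ge\omega(r)\ge r\omega(1)$ for $r\le1$. The inverse of $\Lambda$ is $U(\ell)=-\log\Omega(e^{-\ell})$, and Fubini's theorem gives
$$
\int_{\Lambda(J_0)}^\infty\frac{U(\ell)^2-J_0^2}{\ell^2}\,d\ell=\int_{J_0}^\infty\frac{2J}{\Lambda(J)}\,dJ .
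$$
Hence \eqref{crit} is equivalent to
\begin{equation}\label{crit2}
\int^\infty\frac{J\,dJ}{\Lambda(J)}=\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii)]
Fix $T$. We apply Theorem \ref{step} to the approximations $D_0^k$, with $\theta=1/2$, $\varpi(r)=\omega(\sqrt r)$, and
$$
J_m=2^m,\qquad\delta_m=e^{-2\Lambda(5J_m)},\qquad m\ge m_0 .
$$
This is allowed, since $\int_0^{\delta_m}\varpi(s)\,ds/s=2\Omega(\sqrt{\delta_m})=2e^{-5J_m}$. The corresponding moduli satisfy $\omega\le\mu_m\le\mu_{m+1}$ on $[0,1]$. Choose $m_0$, independently of $k$, so that $q_\omega(D_0^k)\le e^{J_{m_0}}$ and $L_m\le3\Lambda(5J_m)$ for $m\ge m_0$.

The bound $q_{\mu_m}\le e^{J_m}$ at one time implies $q_{\mu_{m+1}}\le e^{J_{m+1}}$ at all times within distance
$$
c\min(y_m,\sqrt{y_m}),\qquad y_m=4^m/\Lambda(5\cdot2^m).
$$
By \eqref{crit2} and the monotonicity of $\Lambda$ we have $\sum y_m=\infty$, so these distances have infinite sum. Therefore $q_{\mu_m}(D_t^k)\le e^{J_m}$ on $[-T,T]$ for some $m$ independent of $k$. Since $\mu_m$ is a Dini modulus, Lemma \ref{lin} bounds $q_\omega(D_t^k)$ on $[-T,T]$ uniformly in $k$, and Lemma \ref{limit} applies.
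\end{proof}

\section{Proof of Theorem \ref{growth}}\label{s6}

In this section constants may depend on $\gamma$. Fix $T$. The dilation that achieves \eqref{norm} changes $q_\gamma$ at most by a factor $C_0e^T$. The bounds below are polynomial in $q_\gamma(D_0)$, so this is harmless.

Suppose first that $\gamma<1$. By Lemma \ref{limit} we may take $D_0$ smooth. Apply Theorem \ref{step} with $\theta=\gamma$, $\varpi(r)=r^\gamma$ and $\delta^\gamma=\gamma e^{-4J}$. Then $L\le CJ$, so the conclusion holds for $|t|\le cJ^{1/(1+\kappa)}$. With $J=1+\log^+q_\gamma(D_0)+CT^{1+\kappa}$ we get
$$
q_\gamma(D_t)\le(1+\delta^{-\gamma})e^{2J}\le Ce^{6J},\qquad|t|\le T,
$$
as claimed.

Now let $\gamma=1$. By the case just proved, $q_{3/4}(D_t)\le\eps^{-3/4}$ on $[-T,T]$, where $\eps=e^{-L}$ and $L=C(1+\log^+q_1(D_0)+T^{1+\kappa})$. Then $\beta(s)\le\min(2,(s/\eps)^{3/4})$. For any two boundary trajectories this gives $\mathcal I\le Cr/\eps$ and $|S(x,r)|\le|S(x,r+\eps)|+C$. By Lemma \ref{normal} and \eqref{dist}, the quotient $Q=|n(x)-n(y)|/r$ satisfies
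$$
|\dot Q|\le C\bigl(1+|S(x,r+\eps)|\bigr)Q+Ce^L .
$$
By \eqref{L2} and the Cauchy--Schwarz inequality, $\int_{-T}^T|S(x,r+\eps)|\,dt\le C\sqrt{TL+T^2L^\kappa}\le CL$. Gr\"onwall's inequality gives $Q\le e^{CL}$, which is the desired bound.

Finally let $D_0$ be of class $C^2$. From here on constants may depend on $D_0$ and $T$. We know that $\beta_x(s)\le Cs$. For $0<R\le1$, \eqref{th1} and \eqref{w} then give
$$
|w_R|\le CR^2,\qquad\Lip w_R\le CR ,
$$
where for $|x-y|>R$ the second bound follows from the first. For $\alpha\in\partial D_0$ set
$$
\nu(\alpha,t)=n(X(\alpha,t)),\qquad U_R(\alpha,t)=\int_R^\infty\Theta_s(X(\alpha,t))\frac{ds}s .
$$
The matrix $U_R$ is $C^1$ in $\alpha$, with $|U_R|\le C$ and $\Lip U_R\le C/R$. With $G(U,\nu)=(\nu\cdot U\nu)\nu-U\nu$, Lemma \ref{normal} reads $\dot\nu=G(U_R,\nu)-w_R\circ X$. Let $\nu_R$ solve $\dot\nu_R=G(U_R,\nu_R)$ with the same initial value. Then $|\nu_R|=1$, and $\nu_R$ is $C^1$ in $\alpha$. The difference $e=\nu-\nu_R$ satisfies
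$$
\dot e=\mathcal Me-w_R\circ X,\qquad\mathcal M=\int_0^1\partial_\nu G(U_R,\nu-ue)\,du,
$$
where $|\mathcal M|\le C$ and $\Lip\mathcal M\le C(R^{-1}+\Lip e)$. Gr\"onwall's inequality gives first $|e|\le CR^2$ and then $\Lip e\le CR$. So $\nu_R(\cdot,t)$ converges in $C^1(\partial D_0)$ as $R\to0$, and its limit is $\nu(\cdot,t)$. The $C^1$ hypersurface $\partial D_t$ thus has a $C^1$ normal, that is, it is of class $C^2$. \qed

\section{The motion near a convex tip}\label{s7}

Let $g$ be a modulus equal to $1$ on $[1,\infty)$, and let $f(r)=\int_0^rg$. Then
\begin{equation}\label{fg}
\tfrac12rg(r)\le f(r)\le rg(r).
\end{equation}
Write $x=(x',x_d)$. Let $D_0$ be the convex domain bounded by the graph $x_d=f(|x'|)$, $|x'|\le2$, and by the spherical cap tangent to it along $|x'|=2$. The gradient $g(|x'|)x'/|x'|$ has modulus of continuity at most $3g$, so $D_0$ is of class $C^{1,g}$. Constants in this section do not depend on $g$ unless indicated.

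By uniqueness the flow commutes with the orthogonal transformations of $x'$. We move the origin with the tip $X(0,t)$, so that particles have velocity $v(x)-v(0)$. As in the work of Elgindi with Jeong and with Jo on corners of vortex patches \cite{EJe,EJo}, we use the logarithm of the scale as a variable. For $\ell\ge0$, the particle starting at $e^{-\ell}e_1+f(e^{-\ell})e_d$ is at a point
$$
Y(\ell,t)=\xi(\ell,t)e_1+\zeta(\ell,t)e_d,\qquad\xi>0 .
$$
We follow its slope $M$ and the logarithmic gain $h$ of that slope:
$$
M=\frac\zeta\xi,\qquad h(\ell,t)=\log\frac{M(\ell,t)}{M(\ell,0)}.
$$
Set $\Psi(M)=M(1+M^2)^{-d/2}$. This function is bounded, and $\log\Psi$ is Lipschitz in $\log M$.

\begin{theorem}\label{tip}
There is $T_0=T_0(d)\in(0,1]$ such that $M>0$ on $[0,\infty)\times[0,T_0]$, and on this set
\begin{gather}
h(\ell_1,t_1)\le h(\ell_2,t_2)+C\qquad\text{if }\ell_1\le\ell_2\text{ and }t_1\le t_2,\label{mono}\\
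\partial_th(\ell,t)\ge c\int_0^\ell\Psi(M(\ell',t))\,d\ell'-C .\label{gain}
\end{gather}
If $0\le t\le T_0$ and $M(\cdot,t)$ is unbounded, then $D_t$ is not a Lipschitz domain.
\end{theorem}

The velocity is bounded by a dimensional constant for $t\ge0$. We take $T_0$ so small that no particle moves more than $1/10$ relative to the tip. Let $B_0=B(0,1/2)$. Then $Y(0,t)\notin\overline{B_0}$, and both $\xi(0,t)$ and $\zeta(0,t)$ lie in $[2/5,11/10]$. The set $\partial D_t\cap\overline{B_0}$ consists of the tip and of rotations about the axis of points $Y(\ell,t)$. In $\overline{B_0}$, the positive half of the axis lies in $D_t$ and the negative half lies outside $\overline{D_t}$.

Set $p_0=-\log|Y|$, $p_1=-\log\xi$ and $p_2=-\log\zeta$. Given $\ell_1\le\ell_2$, write $\Delta$ for the increment from $\ell_1$ to $\ell_2$. Let $\eta\le1/10$ be a small dimensional constant, fixed below. We call a time $t\in[0,T_0]$ \emph{good} if $\zeta(\cdot,t)>0$ and, for all $0\le\ell_1\le\ell_2$,
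\begin{gather}
|\Delta p_i(t)-\Delta p_i(0)|\le\eta(1+\Delta\ell),\qquad i=1,2,\label{A}\\
\Delta(2p_1-p_2)(t)\ge-1 .\label{B}
\end{gather}
By \eqref{fg}, $\Delta p_1(0)=\Delta\ell\le\Delta p_2(0)\le2\Delta\ell$, so the time $0$ is good. Since $\Delta p_0$ lies between $\Delta p_1$ and $\Delta p_2$, at a good time
\begin{equation}\label{coarse}
\tfrac12\Delta\ell-\eta\le\Delta p_i\le3\Delta\ell+\eta,\qquad i=0,1,2 .
\end{equation}
Define
$$
b(\ell,t)=\frac1{d-1}\int_{D_t\cap\{|Y(\ell,t)|<|y|<1/2\}}K_{dd}(y)\,dy .
$$
By symmetry, $S(0,|Y|)=\operatorname{diag}(-b,\dots,-b,(d-1)b)+O(1)$.

\begin{lemma}\label{pos}
If $\eta$ is small enough, then at a good time
$$
b\ge0,\qquad-C\le\Delta b\le C(1+\Delta\ell),\qquad b(\ell)\ge c\int_0^\ell\Psi(M(\ell'))\,d\ell'-C .
$$
\end{lemma}

\begin{proof}
For $0<s\le1/2$, the labels $\ell$ with $|Y(\ell)|=s$ form a nonempty compact set. By \eqref{coarse} its diameter is at most $2\eta$, and the extreme values $M_\pm(s)$ of $M$ on it satisfy $M_-\le M_+\le e^{8\eta}M_-$. On the sphere $|y|=s$, the caps $\{y_d>M_+|y'|\}$ and $\{y_d<M_-|y'|\}$ are connected, contain a pole each, and do not meet $\partial D_t$. Hence, on that sphere,
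\begin{equation}\label{caps}
\{y_d>M_+(s)|y'|\}\subset D_t\subset\{y_d\ge M_-(s)|y'|\}.
\end{equation}

Let $\sigma'$ be the measure of the unit sphere of $\R^{d-1}$. The integral of $dy_d^2-1$ over the cap $\{y_d>M|y'|\}$ of the unit sphere is, with $\cot\vartheta=M$,
$$
\sigma'\int_0^\vartheta(d\cos^2u-1)\sin^{d-2}u\,du=\sigma'\cos\vartheta\sin^{d-1}\vartheta=\sigma'\Psi(M).
$$
The band between the slopes $M_-$ and $M_+$ has measure $\sigma'\int_{M_-}^{M_+}\Psi(M)\,dM/M\le C\eta\Psi(M_+)$. So for small $\eta$
$$
\frac{c\,\Psi(M_+(s))}s\le\int_{D_t\cap\{|y|=s\}}K_{dd}\le\frac Cs .
$$
Together with \eqref{coarse}, this gives the first two assertions.

For the third, consider the intervals $e^{-1}|Y(4i)|<s<|Y(4i)|$, for the integers $i\ge1$ with $4i+4\le\ell$. By \eqref{coarse} they are disjoint and lie in $(|Y(\ell)|,1/2)$. Again by \eqref{coarse}, on the $i$-th interval $M_+(s)$ is comparable to $M(\ell')$ for all $\ell'\in[4i,4i+4]$. We sum over $i$. The labels left out contribute $O(1)$, since $\Psi$ is bounded.
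\end{proof}

The error in \eqref{exp} is too large to follow very small or very large slopes. The next lemma replaces it by an error proportional to each coordinate.

\begin{lemma}\label{aniso}
At a good time, $|\partial_tp_1-b|+|\partial_tp_2+(d-1)b|\le C$ for all $\ell\ge0$.
\end{lemma}

\begin{proof}
Let $x=Y(\ell)=\xi e_1+\zeta e_d$. If $|x|\ge1/8$, then \eqref{coarse} gives $\ell\le C$ and $\xi,\zeta\ge c$, and every term is bounded. Assume $|x|<1/8$ and set $k=\zeta/\xi^2$. Comparing with $Y(0)$ in \eqref{B} we find $k\ge c$.

Consider a point $y=Y(\ell')$. If $|y|\le2|x|$, then \eqref{coarse} gives $\ell'\ge\ell-C$, and so $|y'|\le C\xi$ and $y_d\le C\zeta$. If $|y|\ge2|x|$, then $\ell'\le\ell$, and \eqref{B} gives $y_d\le Ck|y|^2$. Let $H=\{y_d>0\}$ and $G=(H\cap B_0)\setminus D_t$. By \eqref{caps} we have $D_t\cap B_0\subset H$ and
\begin{align*}
F_1&:=D_t\cap B(0,2|x|)\subset\{|y'|\le C\xi\},\\
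G_1&:=G\cap B(0,2|x|)\subset\{0<y_d\le C\zeta\},\\
G_2&:=G\setminus B(0,2|x|)\subset\{0<y_d\le Ck|y|^2\}.
\end{align*}

We begin with the horizontal velocity. Since $\int_\R|z'|\,|z|^{-d}\,dz_d=C|z'|^{2-d}$, the first component of $v_{F_1}$ is $O(\xi)$ everywhere. The first component of $v_{D_t\setminus F_1}$ vanishes on the axis. By \eqref{far}, its derivative in the direction $e_1$ is $-b+O(1)$ on $B(0,|x|)$. Hence $\partial_t\xi=(-b+O(1))\xi$.

For the vertical velocity write $v=v_{F_2}-v_{G_1}-v_{G_2}$, where $F_2=D_t\cup(H\cap B_0)$. In $B_0$ the field $v_{F_2}+\max(y_d,0)e_d$ is bounded by $C$ and is the gradient of a harmonic function. Its last component is even in $y'$. So the last component of $v_{F_2}(x)-v_{F_2}(0)$ is $O(\zeta+\xi^2)=O(\zeta)$. Since $\int_{\R^{d-1}}|z_d|\,|z|^{-d}\,dz'=C$, the last component of $v_{G_1}$ is $O(\zeta)$ everywhere.

Let $V$ be the last component of $v_{G_2}$. As $K$ has mean zero on half-spheres, \eqref{far} gives $\partial_dV=-(d-1)b+O(1)$ on $B(0,|x|)$. Thus
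$$
V(x)-V(\xi e_1)=\bigl(-(d-1)b+O(1)\bigr)\zeta .
$$
The function $u\mapsto V(ue_1)=\sigma^{-1}\int_{G_2}y_d\,|ue_1-y|^{-d}\,dy$ is even. For $|u|\le\xi$ its second derivative is bounded by
$$
C\int_{G_2}\frac{y_d}{|y|^{d+2}}\,dy\le C\int_0^\infty\min(1,ks)^2\frac{ds}{s^2}\le Ck .
$$
So $|V(\xi e_1)-V(0)|\le Ck\xi^2=C\zeta$. Altogether $\partial_t\zeta=((d-1)b+O(1))\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tip}]
Suppose that all times in $[0,t)$ are good. Integrating Lemma \ref{aniso} and using Lemma \ref{pos}, we get for $i=1,2$
\begin{equation}\label{better}
\begin{gathered}
\zeta(\ell,t)\ge e^{-Ct}\zeta(\ell,0),\qquad\Delta(2p_1-p_2)(t)\ge-Ct,\\
|\Delta p_i(t)-\Delta p_i(0)|\le Ct(1+\Delta\ell).
\end{gathered}
\end{equation}
Fix $T_0$ so that $CT_0\le\eta/2$ here.

Assume for the moment that $g$ is a multiple of $\sqrt r$ near $0$. Then $D_0$ is $C^{1,1/2}$. By (F2), $v$ is Lipschitz and $\partial_tX$ is bounded in $C^{1,1/2}(\partial D_0)$. By symmetry, the tangential gradient of the last component of $\partial_tX$ vanishes at the tip. Therefore
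$$
|\partial_t\xi|\le C_g\,\xi,\qquad|\partial_t\zeta|\le C_g\,e^{-3\ell/2}\le C_g'\,\zeta(\ell,0).
$$
So near a time at which \eqref{better} holds, $\zeta$ is positive and $p_1,p_2$ are Lipschitz in time, uniformly in $\ell$. All nearby times are then good. It follows that every $t\in[0,T_0]$ is good and satisfies \eqref{better}.

For a general $g$, replace $g(r)$ by $g(1/j)\sqrt{jr}$ on $[0,1/j]$. The new function is a modulus of the kind just treated. As $j\to\infty$ the trajectories converge, by Lemma \ref{stab}, and \eqref{better} passes to the limit. So again every $t\in[0,T_0]$ is good.

Lemma \ref{aniso} now gives $\partial_th=\partial_t(p_1-p_2)=d\,b+O(1)$, and \eqref{mono} and \eqref{gain} follow from Lemma \ref{pos}. If $M(\cdot,t)$ is unbounded, \eqref{caps} shows that $D_t$ occupies an arbitrarily small proportion of arbitrarily small spheres about the tip. Then $D_t$ contains no open cone with vertex at the tip, and is not Lipschitz.
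\end{proof}

\section{The boundary ceases to be Lipschitz}\label{s8}

We keep the notation of Section \ref{s7}. Once the slopes fail to be integrable in $\ell$, a Riccati inequality forces them to become unbounded. A similar integration over scales is used in Elgindi's model for the Euler equation \cite{El}.

\begin{lemma}\label{ric}
If $0\le T<T_0$ and $\int_0^\infty M(\ell,T)\,d\ell=\infty$, then $D_t$ is not Lipschitz for any $t\in(T,T_0]$.
\end{lemma}

\begin{proof}
Suppose that $D_{t_1}$ is Lipschitz for some $t_1\in(T,T_0]$. Then $M(\cdot,t_1)$ is bounded, and by \eqref{mono} we have $M\le M_0$ on $[0,\infty)\times[0,t_1]$ for some $M_0$. Let $Z(\ell,t)=\int_0^\ell M(\ell',t)\,d\ell'$. By \eqref{gain}, $\partial_tM\ge(c_0Z-C)M$ with $c_0>0$ depending on $M_0$. Integrating in $\ell$,
$$
\partial_tZ\ge\tfrac12c_0Z^2-CZ .
$$
If $\ell$ is large, then $Z(\ell,T)$ is so large that $Z(\ell,\cdot)$ must blow up before $t_1$. This contradicts $Z\le M_0\ell$.
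\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}, part (c)]
Take $g=\min(1,\omega/\omega(1))$. By \eqref{fg}, $M(\ell,0)\ge g(e^{-\ell})/2$. So Lemma \ref{ric} applies with $T=0$.
\end{proof}

For part (b) we need a profile below $\omega$ whose Dini integral is evenly distributed. We replace $\omega$ by $(\omega(r)+r)/(\omega(1)+1)$. This changes neither the class $C^{1,\omega}$ nor condition \eqref{crit}. Now $\omega$ is strictly increasing, $\omega(1)=1$, and $\Lambda(J)\ge J$ is defined for all $J\ge0$.

\begin{lemma}\label{blocks}
Suppose that $\omega$ is Dini and that \eqref{crit} fails. Then there are a modulus $\tilde g\le\omega$ with $\tilde g(1)=1$ and, for all large integers $j$, positive numbers $V_j$ and $\ell_j<\ell_{j+1}$, such that $\sum1/V_j<\infty$ and
$$
\tilde g(e^{-\ell_j})\le e^{-j},\qquad\int_{\ell_j}^{\ell_{j+1}}\tilde g(e^{-\ell})\,d\ell\ge e^{-j}V_j .
$$
\end{lemma}

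\begin{proof}
The integral in \eqref{crit2} converges. Define $V(u)$ for $u>0$ by
$$
\frac1{V(u)}=64\int_1^\infty\min(1,J/u)^2\,\frac{dJ}{\Lambda(J)} .
$$
Then $V$ is continuous and nondecreasing, and $V(u)/u^2$ is nonincreasing. Since $\sum_{j\ge1}\min(1,J/j)^2\le2J$, we have $\sum1/V(j)<\infty$. Restricting the integral to $[u/4,u/2]$ we find $uV(u)\le\Lambda(u/2)$ for $u\ge4$.

For $J\ge0$ define $a(J)$ by $\omega(e^{-a(J)})=e^{-J}$, and set
$$
a_1(J)=J\max(1,V(J)),\qquad\tilde a=\tfrac12\bigl(a+\min(a,a_1)\bigr).
$$
The functions $a(J)-J$ and $a_1(J)-J$ are nondecreasing and vanish at $0$. Hence the same is true of $\tilde a(J)-J$, and moreover $\tilde a\le a$. It follows that $\tilde g(e^{-\tilde a(J)})=e^{-J}$, together with $\tilde g=1$ on $[1,\infty)$, defines a modulus $\tilde g\le\omega$. Let $\Gamma(\ell)=\int_\ell^\infty\tilde g(e^{-\ell'})\,d\ell'$. We claim that for large $j$
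\begin{equation}\label{tail}
\Gamma(\tilde a(j))=\int_j^\infty e^{-J}\,d\tilde a(J)\ge\tfrac16e^{-j}V(j).
\end{equation}
If $a\ge a_1$ on $[j,j+1]$, then $\tilde a(j+1)-\tilde a(j)\ge V(j)/2$, and \eqref{tail} follows. Otherwise $a(u)<uV(u)\le\Lambda(u/2)$ for some $u\in[j,j+1]$. The integral is then at least
$$
\frac12\int_u^\infty e^{-J}\,da(J)=\frac12\Omega(e^{-a(u)})\ge\frac12e^{-u/2},
$$
which gives \eqref{tail} for large $j$ because $V(j)=O(j^2)$.

Define $\ell_j$ by $\Gamma(\ell_j)=e^{-j}V(j)/6$. By \eqref{tail}, $\ell_j\ge\tilde a(j)$, that is, $\tilde g(e^{-\ell_j})\le e^{-j}$. For $j\ge3$ we have $V(j+1)\le2V(j)$, and so
$$
\Gamma(\ell_j)-\Gamma(\ell_{j+1})\ge(1-2/e)\,\Gamma(\ell_j)\ge e^{-j}V(j)/24 .
$$
We take $V_j=V(j)/24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}, part (b)]
Let $C_2$ be a large dimensional constant. Choose $j_0$ so large that $C_2\sum_{j\ge j_0}1/V_j\le T$. In particular $V_j\ge C_2$ for $j\ge j_0$. Let $D_0$ be the convex domain of Section \ref{s7} with
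$$
g=\min(1,e^{j_0}\tilde g).
$$
It is of class $C^{1,\omega}$. By \eqref{fg} and Lemma \ref{blocks}, on $I_j=[\ell_j,\ell_{j+1}]$, $j\ge j_0$, we have
\begin{equation}\label{init}
M(\ell,0)\le e^{j_0-j},\qquad\int_{I_j}M(\ell,0)\,d\ell\ge\tfrac12e^{j_0-j}V_j .
\end{equation}

We construct by induction times $t_j$, with $t_{j_0}=0$ and $0\le t_{j+1}-t_j\le C_2/V_j$, such that
$$
h(\ell_j,t_j)\ge j-j_0 .
$$
Suppose that $t_j$ has been found, and let $t'=t_j+C_2/V_j\le T$. If there is no suitable $t_{j+1}$, then $h(\ell_{j+1},t)<j+1-j_0$ on $[t_j,t']$. By \eqref{mono}, $|h-(j-j_0)|\le C$ on $I_j\times[t_j,t']$. On this rectangle \eqref{init} gives $M\le C$, and hence $\Psi(M)\ge ce^{j-j_0}M(\ell,0)$. For $C_2$ large, \eqref{gain} and \eqref{init} then yield
$$
\partial_th(\ell_{j+1},t)\ge cV_j-C\ge\tfrac12cV_j,\qquad t_j\le t\le t' .
$$
Therefore $h(\ell_{j+1},t')\ge j-j_0-C+cC_2/2\ge j+1-j_0$. This contradiction completes the induction.

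All the $t_j$ are at most $T$. By \eqref{mono}, $h(\cdot,T)\ge j-j_0-C$ on $I_j$, and so by \eqref{init}
$$
\int_0^\infty M(\ell,T)\,d\ell\ge c\sum_{j\ge j_0}V_j=\infty .
$$
Lemma \ref{ric} completes the proof of Theorem \ref{sing}, and with it the proof of Theorem \ref{main}.
\end{proof}

\end{document}
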